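\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\def\C{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\BB{{\mathbb B}}
\def\O{{\mathcal O}}
\def\T{{\mathcal T}}
\def\N{{\mathcal N}}
\def\a{\alpha}
\def\b{\beta}
\def\k{\kappa}
\def\f{\varphi}
\def\w{\omega}
\def\L{\Lambda}
\def\G{\Gamma}
\def\ov{\overline}
\def\la{\langle}
\def\ra{\rangle}
\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
\def\pf{\noindent{\em Proof.} }
\def\qed{\hfill$\Box$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title{{\bf Complex crystallographic groups \\ and ball quotients}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We deform complex crystallographic reflection groups into complex hyperbolic ones. If the linear part of a group is not real and its weighted mirrors satisfy a quartic identity, the flat structure on the associated abelian variety deforms to a family of complex hyperbolic metrics with cone singularities along the mirrors. For primitive linear parts the identity always holds. We prove a criterion for the monodromy to be a lattice, and obtain ball quotients of dimensions 2, 4, 5 and 6 from the groups $[K_{12}]$, $[K_{29}]$, $[K_{31}]$, $[K_{33}]$ and $[K_{34}]$.
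\end{abstract}

Finite complex reflection groups were classified by Shephard and Todd \cite{ST}, and crystallographic ones by Popov \cite{P}. For reflection lattices in the complex ball there is no classification, and systematic constructions are few. Several of Popov's groups were realised by Goryunov, Man and Kerner as monodromy groups of symmetric parabolic singularities \cite{GM,G,GK}. There an affine group appears when the hermitian intersection form has corank 1, that is, on the border between definite and hyperbolic forms. One may ask whether this border can be crossed starting from an arbitrary crystallographic group.

For finite groups such a passage is known. Extending the work of Deligne and Mostow \cite{DM}, Couwenberg, Heckman and Looijenga changed the cone angles along the mirrors in projective space until the metric became complex hyperbolic \cite{CHL}. Heckman, Looijenga and Shen did the same for root arrangements in algebraic tori \cite{HL,Sh}. On abelian varieties there are examples on surfaces, notably Hirzebruch's \cite{Hi} and the three non-arithmetic lattices which Deraux obtained from the non-split group with linear part $G_{12}$ \cite{D1}. Some further groups, such as $[K_{25}]$ and $[K_{32}]$, are parabolic members of the families in \cite{CHL}. As far as we know, no deformation has been constructed for $[K_{24}]$, $[K_{29}]$, $[K_{31}]$, $[K_{33}]$ or $[K_{34}]$.

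This paper gives a general construction for abelian varieties. Its only obstruction is the failure of the quartic identity (\ref{Ebal}) for the weighted mirrors. Every crystallographic group with primitive non-real linear part deforms to a family of complex hyperbolic reflection groups, as does every group with non-real linear part $G(m,p,n)$ where $p<m$ or $n=3$ (Theorem \ref{Thyp}). For the remaining groups the construction is impossible. Among the split groups with primitive non-real linear part generated by involutions, we find all the deformations whose cone angles satisfy the Schwarz condition (Theorem \ref{Tmain}). There are six, and each gives a lattice: two in $PU(2,1)$, two in $PU(4,1)$, and one in each of $PU(5,1)$ and $PU(6,1)$. We do not claim that any of these is non-arithmetic.

\medskip
Section 1 recalls the groups and solves the quartic identity.

Section 2 constructs a flat projective structure out of Weierstrass functions and describes it near the intersections of mirrors.

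Section 3 shows that the structure is hyperbolic. The hermitian form comes from a rigidity argument of Weil's type \cite{We}, in the spirit of the regeneration of real cone manifolds \cite{Po}. Positivity comes from a version of the continuity method of \cite{CHL}.

Section 4 proves the lattice criterion and applies it. The explicit contractions of \cite{DM,CHL} are replaced there by the minimal model program, whose use in uniformisation goes back to \cite{GKPT}.

\section{The groups and their mirrors}

Let $V=\C^n$, $n\ge2$, with a hermitian product linear in the first argument. Let $W$ be a discrete cocompact group of affine isometries of $V$, generated by reflections, with irreducible linear part $G$ and translation lattice $\L$. The group $G=W/\L$ acts on the abelian variety $A=V/\L$. We call $G$ {\em real\/} if $V\simeq\ov V$ as $G$-modules. By \cite{P}, a non-real $G$ is either a group $G(m,p,n)$ with $m=3,4,6$, or one of the primitive groups
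$$G_4,\ G_5,\ G_8,\ G_{12},\ G_{24},\ G_{25},\ G_{26},\ G_{29},\ G_{31},\ G_{32},\ G_{33},\ G_{34}.$$
These twelve are unitary 2-groups \cite{BNRT}. This means that $S^2V$ and $\wedge^2V$ are irreducible, and that $\End V$ is the sum of the scalars and one irreducible module.

The mirrors of $W$ project to finitely many hypersurfaces $H\subset A$, also called mirrors. Their complements are denoted $V^\circ$ and $A^\circ$. For a mirror $H$, let $e_H$ be the order of its pointwise stabiliser and $r_H$ a unit normal. Put $\a_H=\la\cdot,r_H\ra$, and let $\varpi_H=\a_H(\cdot)r_H$ be the normal projector. The image $\a_H(\L)$ is a lattice in $\C$, whose covolume we denote by $a_H$, and $H$ is a fibre of $A\to\C/\a_H(\L)$.

\begin{dfn}{\em
A {\em weight system\/} is a $G$-invariant real function $H\mapsto\k_H$ on the mirrors in $A$. It is {\em balanced}, with constant $c$, if
\begin{equation}\label{Ebal}
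\sum_H\frac{\k_H}{a_H}\,|\a_H(v)|^4=2c\,|v|^4\qquad\mbox{for all }v\in V.
\end{equation}}
\end{dfn}

For positive weights this says that the normal lines form a weighted projective 2-design. Polarising (\ref{Ebal}) gives
\begin{equation}\label{Epol}
\sum_H\frac{\k_H}{a_H}\,\a_H(u)\a_H(v)\ov{\a_H(w)}\,r_H=c\,(\la u,w\ra v+\la v,w\ra u),
\end{equation}
and a contraction gives $\sum\k_H|\a_H(v)|^2/a_H=(n+1)c|v|^2$.

\begin{pr}\label{Pbal}
If $G$ is primitive and non-real, every weight system is balanced. If $G=G(m,p,n)$ is non-real and $p<m$ or $n=3$, there is a balanced system with $c>0$. For all other $G$, every balanced system has $c=0$.
\end{pr}

\pf In the first case $S^2V$ is irreducible, so $|v|^4$ spans the invariants of bidegree $(2,2)$.

Let $G=G(m,p,n)$, $m\ge3$. The linear parts of the reflections of $W$ generate $G$, so each reflecting hyperplane of $G$ is parallel to a mirror. Suppose that the sum of the $\k_H/a_H$ over the parallel mirrors is $M_0$ for each hyperplane $z_j=0$, and $M$ for each hyperplane $z_j=\varepsilon z_l$. The left side of (\ref{Ebal}) is then
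$$\Big(M_0+\frac{m(n-1)}4M\Big)\sum_j|z_j|^4+mM\sum_{j<l}|z_j|^2|z_l|^2 .$$
So the system is balanced exactly when $M_0=m(3-n)M/4$, and then $c=mM/4$. If $p=m$ there are no mirrors of the first kind and $M_0=0$. This settles all the non-real imprimitive groups.

If $G$ is real, take the $r_H$ real and restrict (\ref{Epol}) to real vectors. The left side is symmetric in $u,v,w$, and the right side is so only if $c=0$. \qed

In particular, all the groups of rank at least 2 found in \cite{GK} have balanced systems with $c>0$.

\begin{lem}\label{Linv}
For non-real $G$, there are no non-zero invariants in $V^*\otimes\End V$, nor, if $n\ge3$, in $\wedge^2V^*\otimes\End V$.
\end{lem}

\pf The primitive groups and the non-real $G(m,p,2)$ contain non-trivial scalars, which gives the first claim for them. For a primitive group with $n\ge3$, the irreducible module $\wedge^2V$ has dimension strictly between 1 and $n^2-1$, so it does not occur in $\End V$.

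Let $G=G(m,p,n)$, $n\ge3$. A monomial tensor is invariant under the diagonal subgroup of $G(m,m,n)$ only if its $n$ exponents are congruent modulo $m$. The non-zero exponents which occur are $(1)$, $(2,-1)$, $(1,1,-1)$ in the first module and $(2)$, $(1,1)$, $(2,1,-1)$, $(1,1,1,-1)$ in the second. None qualifies when $m\ge3$. \qed

\noindent{\bf Examples.} Six of the primitive non-real groups are generated by involutions. Their roots $r$, normalised by $\la r,r\ra=2$, span a hermitian lattice $\L$ over a ring $\O$, and $W=\L\rtimes G_j$ is Popov's group $[K_j]$. Table \ref{Ta} collects the data; see \cite{LT}. In each case $G$ is transitive on the $N$ root lines, and each root has product 1 with some other root. Hence the mirrors are the hyperplanes $\la z,r\ra\in\O$ and form one orbit. For the constant weight $\k$,
$$c=\frac{\ell}{{\rm area}(\C/\O)},\qquad\mbox{where}\quad\ell=\frac{2N\k}{n(n+1)}.$$

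\begin{table}[hbtp]
\begin{center}
\caption{The split groups generated by involutions; $\w=\exp(2\pi i/3)$}\label{Ta}
$$\begin{array}{|c|c|c|c|c|c|c|}
\hline
W&n&\O&N&|Z(G)|&\det\L&\ell\\ \hline
{}[K_{12}]&2&\ZZ[\sqrt{-2}]&12&2&1&4\k\\
{}[K_{24}]&3&\ZZ[(1+\sqrt{-7})/2]&21&2&1&7\k/2\\
{}[K_{29}]&4&\ZZ[i]&40&4&1&4\k\\
{}[K_{31}]&4&\ZZ[i]&60&4&1&6\k\\
{}[K_{33}]&5&\ZZ[\w]&45&2&2&3\k\\
{}[K_{34}]&6&\ZZ[\w]&126&6&1&6\k\\ \hline
\end{array}$$
\end{center}
\end{table}

\section{The projective structure}

From now on $G$ is non-real and $\k$ is balanced.

\subsection{The connection}

Let $\zeta$ be the Weierstrass function of a lattice of covolume $a$. For a unique constant $\gamma$, the function $\zeta(x)-\gamma x-\pi\ov x/a$ is periodic. Take it for the lattice $\a_H(\L)$, translate it so that its pole is the image of $H$, and pull it back to $A$. Call the result $\zeta_H$. The form $\zeta_H\,d\a_H$ does not depend on the choice of $r_H$, so the symmetric tensor
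$$\Omega(u,v)=-\sum_H\k_H\,\zeta_H\,\a_H(u)\a_H(v)\,r_H$$
is $W$-invariant. It is not holomorphic: its $\ov\partial$-derivative in a direction $w$ is $\pi$ times the left side of (\ref{Epol}). Therefore, for any point $o\in V$,
$$\Omega_o(u,v)=\Omega(u,v)-\pi c\,(\la u,z-o\ra v+\la v,z-o\ra u)$$
is holomorphic on $V^\circ$. The torsion-free connections $\nabla^o=d+\Omega_o$ are all projectively equivalent, and $w\in W$ takes $\nabla^o$ to $\nabla^{w(o)}$. So their projective class is $W$-invariant. Near $o$, with $\a_H$ standing for $\a_H(z-o)$,
\begin{equation}\label{Epole}
\Omega_o=-\sum_{H\ni o}\k_H\frac{d\a_H}{\a_H}\,\varpi_H+B,
\end{equation}
where $B$ is holomorphic and invariant under the stabiliser of $o$.

\medskip\noindent
{\bf Remark.} For any $G$, the balance condition is necessary for the existence of a holomorphic projective connection on $A^\circ$ with the polar parts (\ref{Epole}); cf.\ \cite{KO}. Indeed, the trace-free part of such a connection differs from that of $\Omega$ by a smooth tensor on $A$. The $\ov\partial$-derivative of this tensor is constant, hence zero. Since $G$ is irreducible, this gives (\ref{Epol}).

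\begin{thm}\label{Tflat}
The connections $\nabla^o$ are projectively flat.
\end{thm}

\pf Let $H$ be a mirror through $o$. Near a general point of $H$ write $\Omega_o=-\k_H\varpi_H\,d\a_H/\a_H+B_H$, with $B_H$ holomorphic. The curvature is
$$dB_H+B_H\wedge B_H-\k_H\frac{d\a_H}{\a_H}\wedge[\varpi_H,B_H].$$
At points of $H$, the components of $B_H$ tangent to $H$ commute with the reflection, and hence with $\varpi_H$. So the last term has no pole. By Hartogs' theorem the curvature of $\nabla^o$ is holomorphic near $o$. So is the tensor $S={\rm Ric}/(n-1)$, which is symmetric because the trace of $\Omega_o$ is a closed form.

If $n\ge3$, projective flatness is equivalent to the vanishing of the Weyl tensor. This tensor is a linear function of the curvature and does not depend on $o$. It is therefore holomorphic on $A$, hence constant, and is an invariant in $\wedge^2V^*\otimes\End V$. It vanishes by Lemma \ref{Linv}.

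If $n=2$, the obstruction is the Cotton tensor $(\nabla_uS)(v,w)-(\nabla_vS)(u,w)$, again independent of $o$. Its polar part along $H$ is a multiple of
$$\a_H(w)\,\big(\a_H(u)S(v,r_H)-\a_H(v)S(u,r_H)\big)/\a_H .$$
Invariance under the reflection gives $S(v,r_H)=\a_H(v)S(r_H,r_H)$ on $H$, so there is no pole. The Cotton tensor is thus an invariant in $\wedge^2V^*\otimes V^*$. This module is irreducible of dimension 2, and the tensor vanishes. \qed

Consequently the system
\begin{equation}\label{Esys}
\partial_u\partial_vF=\partial_{\Omega_o(u,v)}F-S(u,v)F
\end{equation}
has $n+1$ independent local solutions. We combine them into a multivalued map $F_o:V^\circ\to\C^{n+1}$. We write $F=F_0$, and may take $F_o=e^{\pi c\la z,o\ra}F$. The projectivisation $f=[F]$ is the {\em developing map}, a local isomorphism. Near $o$ the Wronskian of $F_o$ is a unit times $\prod_{H\ni o}\a_H^{-\k_H}$.

\subsection{Behaviour near the strata}

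A {\em stratum\/} $L$ is a connected component of an intersection of mirrors. Let $G_L$ be the group generated by the reflections fixing $L$ pointwise. We call $L$ {\em irreducible\/} if $G_L$ is irreducible on its normal space. In that case, by Schur's lemma, $\sum_{H\supset L}\k_H\varpi_H$ is the normal projector times
$$\k_L=\frac1{{\rm codim}\,L}\sum_{H\supset L}\k_H .$$
Blow up an irreducible $L$, and let $E$ be the exceptional divisor; if $L$ is a mirror, $E=L$. Centre the coordinates at a general point $o$ of $L$. Write $z=(x,\nu)$ with $x$ along $L$ and $\nu=tu$ normal, so that $E=\{t=0\}$ and $u$ is a point of the projectivised normal space.

The system (\ref{Esys}) is a flat connection on the bundle of pairs $(y,v)$, $y\in\C$, $v\in V$, where $(y,v)$ stands for $yF_o+\partial_vF_o$:
$$\nabla(y,v)=(dy-S(\cdot,v),\ y\,dz+\nabla^ov).$$
Split this bundle as $\T\oplus\N$, where $\N$ consists of the normal vectors and $\T$ is spanned by ${\bf 1}=(1,0)$ and the vectors tangent to $L$.

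\begin{pr}\label{Ploc}
Put $\b=1-\k_L$. Near a general point of $E$, the connection on $\T\oplus t\N$ has a logarithmic pole. Its residue takes values in $t\N$, acts on $t\N$ as $\b$, and sends $\bf1$ to $\nu$. Moreover:
\begin{itemize}
\item[(a)] if $0<\b<1$, then $f$ has a limit on $E$ which depends only on $x$;
\item[(b)] if $\b<0$ and $L$ is not a mirror, then $t^{-\b}F_o$ has a non-zero limit on $E$, whose projectivisation depends only on $u$ and is not constant;
\item[(c)] if $\b=0$, the monodromy $T$ around $E$ satisfies $T\ne1$ and $(T-1)^2=0$.
\end{itemize}
\end{pr}

\pf The connection form is the polar part in (\ref{Epole}) plus a holomorphic $G_L$-invariant form. Since $\N$ has no invariant vectors, the $dx$-components of the block $\T\to\N$ vanish at $\nu=0$. So this block stays logarithmic after division by $t$. The block $\N\to\T$ is multiplied by $t$ and vanishes on $E$. The block on $t\N$ has residue $1-\k_L$, and $\nabla{\bf1}=dz$ has residue $\nu$. This proves the first statements and (c).

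Along $E$, the block on $\T$ depends only on $x$. The holomorphic part of the block on $t\N$ is scalar there, by Schur's lemma. The leading term of $F_o$ is the projection of $\bf1$ to the eigenspace of the residue with the smaller eigenvalue, written in a flat frame of the connection induced along $E$. In case (a) the projection is $\bf1$ modulo $t\N$. In case (b) it is $\nu/\b$. The covariant derivative of $\nu$ is proportional to $\nu$ in the $x$-directions, and equals $\b\,d\nu$ in the $u$-directions. \qed

\subsection{Monodromy}

Assume that $1-e_H<\k_H<1$ for all $H$. For $L=H$, the bundle $\T\oplus t\N$ has a frame invariant under the reflection. So the connection descends to the coordinate $\a_H^{e_H}$, with the exponents $0$ and $(1-\k_H)/e_H\in(0,1)$. Thus near a general point $o$ of $H$
\begin{equation}\label{Emir}
F_o=F'+\a_H^{1-\k_H}F'',
\end{equation}
where $F'$ and $F''$ are holomorphic, invariant under the reflection and nowhere zero. They take values in a fixed hyperplane and a fixed complementary line.

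Let $\Pi$ be the orbifold fundamental group of $V^\circ/W$. A {\em meridian\/} in $\Pi$ makes $1/e_H$ of a turn around a mirror. Since $W$ is generated by reflections, $\Pi$ is generated by meridians. The kernel of $\Pi\to W$ is normally generated by their $e_H$th powers. By (\ref{Emir}), a meridian acts on $F_o$ by a complex reflection with the eigenvalue $\exp(2\pi i(1-\k_H)/e_H)$. The projective classes of these reflections define the monodromy $\rho:\Pi\to PGL_{n+1}(\C)$.

Let $\gamma\in\Pi$ lie over the map $z\mapsto gz+\mu$, and write $\gamma$ as a product of meridians. Passing from the $F_o$ back to $F$ we get
\begin{equation}\label{Eaut}
F(\gamma z)=\chi\,\exp\big(-\pi c\la gz,\mu\ra-\pi c|\mu|^2/2\big)\,R_\gamma F(z),
\end{equation}
where $R_\gamma$ is the corresponding product of reflections and $\chi$ is a constant of modulus 1. For a meridian of a mirror through $0$ we have $\chi=1$.

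\section{Hyperbolic monodromy}

Fix a balanced system $\k$ with $c>0$. Consider the weights $s\k$ for $s$ in the interval
$$J=\{s\ge0:\ 1-e_H<s\k_H<1\mbox{ for all }H\}.$$
Choose a finite generating set of meridians which meets every conjugacy class of meridians. Normalise $F$ by its 1-jet at a base point. The generators then act by reflections $R_i(s)$ depending holomorphically on $s$. For $s=0$ the components of $F$ are 1 and affine coordinates on $V$, so $\rho_0$ is the affine action of $W$. We write matrices in blocks according to $\C^{n+1}=\C\oplus V$:
$$R_i=\begin{pmatrix}a_i&b_i\\ v_i&M_i\end{pmatrix},\qquad a_i(0)=1,\quad b_i(0)=0,\quad M_i(0)\in G .$$

\begin{lem}\label{Lcov}
For $s\in J$, $s>0$, the $R_i(s)$ have no common non-zero fixed covector.
\end{lem}

\pf Let $\lambda$ be such a covector. By (\ref{Emir}) and Hartogs' theorem, $\lambda(F)$ is an entire function on $V$. By (\ref{Eaut}), $|\lambda(F)|^2e^{\pi sc|z|^2}$ is periodic. Hence $\lambda(F)$ tends to zero at infinity and vanishes identically, which is impossible. \qed

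\begin{lem}\label{Lcoh}
The space $H^1(W,V)$ is spanned by the class of the translation parts, and $H^1(W,\mathfrak{sl}_{n+1})=0$ for the adjoint action via $\rho_0$.
\end{lem}

\pf The module $\mathfrak{sl}_{n+1}$ has a filtration with the successive quotients $V$, $\End V$, $V^*$. The lattice acts trivially on each such quotient $U$, so $H^1(W,U)=\Hom_G(V\oplus\ov V,U)$. As $G$ is not real, Lemma \ref{Linv} shows that these spaces have dimensions $1,0,1$.

The $V^*$-component of a cocycle is $\mu\mapsto\theta\la\cdot,\mu\ra$ on $\L$, for some $\theta\in\C$. Translations commute, and the top left entry of the cocycle relation gives $\theta\la\mu,\mu'\ra=\theta\la\mu',\mu\ra$ for all $\mu,\mu'\in\L$. So $\theta=0$. Every class therefore comes from $H^1(W,V)$. The generator of this space is the coboundary of a diagonal matrix in $\mathfrak{sl}_{n+1}$. \qed

\begin{pr}\label{Pform}
There is a real analytic family of non-zero hermitian forms $h_s$, $s\in J$, preserved by the $R_i(s)$.
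\end{pr}

\pf Conjugate the $R_i$ by a family of matrices, holomorphic near $s=0$ and equal to 1 there, so that all the $b_i$ are divisible by $s^k$ with $k$ as large as possible. Such a maximal $k\ge1$ exists. Indeed, $R_i-1$ has rank 1 and $M_i(0)\ne1$, so $s^k$ also divides $a_i-1$. It then divides all the maximal minors of the matrix obtained by placing the $R_i-1$ side by side. If $k$ were unbounded, these minors would vanish identically, contrary to Lemma \ref{Lcov}.

Put $R^\dagger(s)=\ov{R(\ov s)}{}^{\,T}$ and $K={\rm diag}(1,s^k,\dots,s^k)$. The matrices
$$R_i'=K^{-1}(R_i^\dagger)^{-1}K$$
are holomorphic at $s=0$. They are reflections with the same eigenvalues as the $R_i$, and define a projective representation $\rho'$ of $\Pi$. Each $R'_i(0)$ is an affine reflection with the linear part $M_i(0)$, so $\rho'_0$ is an affine action of $W$.

This action has no fixed point. For if $x$ were fixed, conjugating the $R_i$ by $\left(\begin{smallmatrix}1&s^k\ov x^T\\0&1\end{smallmatrix}\right)$ would make all the $b_i$ divisible by $s^{k+1}$. So by Lemma \ref{Lcoh}, $\rho'_0$ is conjugate to $\rho_0$.

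Suppose that, after a conjugation, $R_i'\equiv R_i\bmod s^l$ for some $l\ge1$. The terms of order $l$ give a cocycle $\Pi\to\mathfrak{sl}_{n+1}$. Two reflections with the same eigenvalue which agree modulo $s^l$ are conjugate by a matrix equal to 1 modulo $s^l$. Hence the cocycle is a coboundary on the cyclic group of each generator, and vanishes on its $e_H$th power. So it descends to $W$, where it is a coboundary by Lemma \ref{Lcoh}. A further conjugation gives $R_i'\equiv R_i\bmod s^{l+1}$.

We obtain an invertible formal series $T$ with $R'_iT=TR_i$. Then $h=KT$ is a non-zero formal solution of the linear equations $R_i^\dagger hR_i=h$. So these equations have a non-zero solution $h$ holomorphic near $J$. One of the solutions $h+h^\dagger$ and $i(h-h^\dagger)$ is non-zero, and it is hermitian for real $s$. It remains to divide it by a real analytic function with the same zeros on $J$. \qed

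A hermitian form preserved by all the translations in $\L$ has $V$ in its kernel. So we may assume that $h_0$ is the squared modulus of the first coordinate.

\begin{thm}\label{Thyp}
Let $G$ be non-real, and let $\k$ be a balanced system with $c>0$. The form $h_s$ is non-degenerate for small $s>0$. Let $(0,s_*)\subset J$ be the largest interval on which it is non-degenerate. For $0<s<s_*$, the form has signature $(1,n)$ and the developing map takes values in the ball $\BB^n=\{h_s>0\}$. Thus $A^\circ$ carries a $G$-invariant complex hyperbolic metric with the cone angle $2\pi(1-s\k_H)$ along each mirror $H$.
\end{thm}

\pf Near $s=0$ complete the square, so that $h_s={\rm diag}(1,s^lQ_s)$ with $l\ge1$ and $Q_0\ne0$. The second block cannot vanish identically, by Lemma \ref{Lcov}. In this basis the equation $R_i^\dagger hR_i=h$ gives $b_i=O(s^l)$, and then $M_i(0)^\dagger Q_0M_i(0)=Q_0$. So $Q_0$ is definite, and $h_s$ is non-degenerate for small $s>0$.

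Let $A'$ be the complement in $A$ of the pairwise intersections of the mirrors. By (\ref{Eaut}) and (\ref{Emir}),
$$\psi_s=h_s(F,F)\,e^{\pi sc|z|^2}$$
is a function on $A'$, continuous in $(s,z)$, and $\psi_0=1$. Let $\mathcal C$ be the family of smooth complete intersection curves of a fixed high degree which lie in $A'$ and not in a mirror. This family is connected and covers $A'$. Each of its curves meets every mirror.

Fix a curve in $\mathcal C$. For small $s$ we have $\psi_s>0$ on it. If $Q_0$ were positive, $\log\psi_s$ would be strictly subharmonic on this compact curve. So $Q_0$ is negative, and the signature is $(1,n)$ throughout $(0,s_*)$.

The set of pairs $(s,C)\in(0,s_*)\times\mathcal C$ with $\psi_s>0$ on $C$ is open and non-empty. We show that it is closed. At a limit pair, $\psi_s\ge0$ on $C$. Away from the mirrors, $f$ immerses $C$ into the closed ball, hence into the open ball by the maximum principle.

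At a point of $C$ on a mirror, $F'$ and $F''$ are orthogonal, and $F''$ is not isotropic since it is the root of a reflection. It is negative for nearby pairs in our set, because $F'$ is positive there. So it is negative at the limit too. The inequality
$$h_s(F',F')+|\a_H|^{2(1-s\k_H)}h_s(F'',F'')\ge0$$
now shows that the holomorphic map $[F']$ sends a punctured neighbourhood of the point in $C$ into the open ball. By the maximum principle the same is true of the point itself.

Hence $\psi_s>0$ on $A'$ for all $s\in(0,s_*)$. The cone angles are read from (\ref{Emir}). \qed

For the groups of Table \ref{Ta} we can bound $s_*$ from below.

\begin{pr}\label{Prange}
Let $W$ be a group from Table \ref{Ta}, with the constant weight $0<\k<1$. The structure is hyperbolic if $\ell<3$ and $\det\L=1$, or if $\ell<2$ and $W=[K_{33}]$.
\end{pr}

\pf By Theorem \ref{Thyp}, it suffices to show that the form is non-degenerate in this range. Suppose that it has a kernel. All the meridians are conjugate, so the kernel either contains the roots of all their reflections or is fixed by all of them. In the first case a covector annihilating the kernel contradicts Lemma \ref{Lcov}. So there is a common fixed vector $\xi\ne0$.

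Write $\xi=yF+\partial_\vartheta F$. This defines a non-zero vector field $\vartheta$ on $V^\circ$. It is single-valued. It extends holomorphically to $V$, because $\xi$ is a flat section with the exponent 0 along each mirror. By (\ref{Eaut}),
$$\vartheta(gz)=g\vartheta(z),\qquad\vartheta(z+\mu)=\chi'(\mu)\exp\big(\pi c\la z,\mu\ra+\pi c|\mu|^2/2\big)\,\vartheta(z)$$
for $g\in G$ and $\mu\in\L$, with $|\chi'|=1$. So the components of $\vartheta$ are theta functions of the hermitian form $c\la\cdot,\cdot\ra$. They are linearly independent since $G$ is irreducible.

By the Appell--Humbert theorem, $\ell$ is an integer, and the space of such theta functions has dimension $\ell^n\det\L$ \cite{BL}. This excludes $\ell=1$, as $\det\L<n$.

Let $\ell=2$ and $\det\L=1$. Then $\chi'$ is a $G$-invariant character of $\L$. The reflection $\sigma$ in a root $r$ satisfies $(1-\sigma)\L=\O r$, so $\chi'$ is trivial. The components of $\vartheta$ are thus second order theta functions of a principal polarisation, and all such functions are even. But $-1\in G$, so $\vartheta$ is odd. \qed

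\section{Ball quotients}

In this Section the weights are rational, $0<\k_H<1$, and the structure is hyperbolic. Let $\G\subset PU(n,1)$ be the image of $\rho$.

Blow up the irreducible strata in the order of increasing dimension. We get a smooth projective $G$-variety $Y$, in which the complement of $A^\circ$ is a simple normal crossing divisor $D$ \cite{DP}. Its components $E_L$ correspond to the irreducible strata. Let $e_L$ be the order of the subgroup of $G$ fixing $E_L$ pointwise. If $L$ is a point, this is the number of scalars in its stabiliser.

\begin{dfn}{\em
An irreducible stratum $L$ and its divisor $E_L$ are {\em essential\/} if $L$ is a mirror, or if $L$ is a point with $\k_L>1$. The {\em Schwarz condition\/} is that for each essential $L$
$$\frac{|1-\k_L|}{e_L}=\frac1{m_L}$$
with a positive integer $m_L$.}
\end{dfn}

\begin{thm}\label{Tlat}
If the Schwarz condition holds, then $\G$ is a lattice, and the developing map identifies $A^\circ/G$ with a dense open subset of $\BB^n/\G$.
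\end{thm}

\pf {\em Step 1: the developing map near $D$.} Call $E_L$ a {\em cusp divisor\/} if $\k_L=1$, and let $D_c$ be the union of these divisors.

The monodromy around any other $E_L$ has finite order. Its eigenvalues are roots of unity, so we need only show that it is semisimple. For $\k_L<1$ this holds because the exponents differ by a non-integer. For $\k_L>1$, the limit map of Proposition \ref{Ploc}(b) is a non-constant map to the closed ball. Its values therefore lie in the open ball, and the monodromy fixes them.

Around a cusp divisor, Proposition \ref{Ploc}(c) shows that the monodromy is a vertical Heisenberg translation.

Two cusp divisors never meet. If $L\subsetneq M$ are irreducible, comparing traces on the normal space of $M$ gives $\k_L>\k_M$. If $L$ and $M$ are not nested, $E_L$ and $E_M$ can meet only where the normal spaces are orthogonal and every mirror through the intersection contains $L$ or $M$. The proof of Proposition \ref{Ploc} then applies to $\T\oplus t\N\oplus t'\N'$, and shows that the two nilpotent residues have different images. This is impossible, since commuting vertical translations have the same fixed point.

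Near any point of $Y$, pass to a finite cover branched along $D-D_c$ on which the monodromies of finite order become trivial. If the point is not in $D_c$, the map $f$ is bounded and extends holomorphically, with values in the open ball. We put $\f=1-|f|^2$.

If the point lies on a cusp divisor $\{t=0\}$, use the model $\{{\rm Im}\,w>|u|^2\}$ of the ball, scaled so that the monodromy is $w\mapsto w\pm1$. We put $\f={\rm Im}\,w-|u|^2$. The function $q=w\mp(\log t)/2\pi i$ is single-valued, and $te^{2\pi iq}$ is bounded. As $e^{2\pi iq}$ has no zeros off $D$ and no winding, $q$ is holomorphic. The inequality $\f>0$ forces the upper sign, and shows that $u$ is holomorphic too. Thus
$$\f=-\frac1{2\pi}\log|t|+O(1).$$
The scaling determines $\f$ uniquely, so $\f$ is defined on a whole neighbourhood of the cusp divisor.

\medskip
{\em Step 2: a nef divisor.} On these covers, the Jacobian of $f$ in logarithmic coordinates is holomorphic and has no zeros off $D$. Let $j_L\ge0$ be its order along $E_L$, measured on $Y$. It is positive unless $E_L$ is a cusp divisor. For essential $L$ we have
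$$j_L=|1-\k_L|.$$
For a mirror this follows from (\ref{Emir}). For a point, put $\b=1-\k_L$. The Wronskian has the logarithmic order $n\b$ and $F$ has the order $\b$, so $j_L=n\b-(n+1)\b$.

Consider the $\QQ$-divisor
$$P=K_Y+D-\sum j_LE_L .$$
The pull-back by $f$ of the coordinate volume form is a local generator of $P$. The hyperbolic volume defines a metric on $P$ with the plurisubharmonic local weights $-(n+1)\log\f$. Near a cusp divisor the generators differ by constants of modulus 1, so $P$ is numerically trivial on $D_c$. For a curve $C\not\subset D_c$, the metric gives $P\cdot C\ge0$. Equality holds exactly when $f$ is locally constant on $C$, and such a curve does not meet $D_c$.

So $P$ is nef. By \cite{Bo}, the volume of a line bundle is at least the integral of the top power of the absolutely continuous part of a semipositive curvature current. Hence $P$ is big and $A^\circ$ has finite volume.

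Each inessential $E_L$ is covered by curves with $P\cdot C=0$. For cusp divisors this has just been shown, and for the others it follows from Proposition \ref{Ploc}(a,b). Therefore $P^{n-1}\cdot E_L=0$.

\medskip
{\em Step 3: contraction.} Let $X=Y/G$, with the boundary components $E'_L$. The divisor $P$ descends to $P_X=K_X+\sum(1-j_L/e_L)E'_L$. Put $\delta_L=1/m_L$ for essential $L$ and $\delta_L=0$ for the cusp divisors. For the remaining $L$ choose a rational $\delta_L$ with $0<\delta_L\le\min(1,j_L/e_L)$. Let $\Delta=\sum(1-\delta_L)E'_L$.

The pair $(X,\Delta)$ is log canonical, and is klt away from the cusp divisors. We have $K_X+\Delta=P_X+\Xi$, where $\Xi$ is effective and supported on inessential divisors. We use the following results on projective varieties.
\begin{itemize}
\item[(i)] If $P$ is nef and big, $\Xi\ge0$ and $P^{n-1}\cdot\Xi=0$, then $\Xi$ is the negative part of the Nakayama--Zariski decomposition of $P+\Xi$ \cite[Theorems A and B]{FKL}.
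\item[(ii)] A log canonical pair has a log minimal model if, on a resolution, its log canonical divisor has a Nakayama--Zariski decomposition with nef positive part \cite[Theorem 1.1]{BH}.
\item[(iii)] A numerically trivial log canonical divisor of a log canonical pair is torsion \cite{Go}.
\item[(iv)] A nef log canonical divisor of a log canonical pair is semi-ample if it is abundant on the variety and on all the log canonical centres \cite{FG}.
\end{itemize}
By (i) and (ii), $(X,\Delta)$ has a log minimal model, whose log canonical divisor agrees with $P_X$ on a common resolution. The log canonical centres of the model are images of divisors lying over $D_c$, so the divisor is numerically trivial on them. By adjunction, (iii) and (iv), $P_X$ is semi-ample.

Let $\phi:X\to Z$ be the birational contraction defined by $P_X$, with $Z$ normal. By Step 2, it is an isomorphism on $A^\circ/G$ and contracts all the inessential divisors. The cusp divisors go to finitely many points, and nothing else goes to these points. Let $Z^\circ$ be their complement. Since $\phi^*(K_Z+\phi_*\Delta)=K_X+\Delta-\Xi$, the pair $(Z^\circ,\phi_*\Delta)$ is klt. Its coefficients are the numbers $1-1/m_L$.

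\medskip
{\em Step 4: uniformisation.} For an essential $L$, the connection of Proposition \ref{Ploc} descends to the coordinate $t^{e_L}$, with the exponents $0$ and $\pm1/m_L$. The monodromy around $E'_L$ has finite order by Step 1, so this order is $m_L$. On the $m_L$-fold cover the coordinate is $t^{j_L}$. By the definition of $j_L$, the map $f$ is a local isomorphism there.

By Braun's theorem \cite{Br}, a klt pair with coefficients of the form $1-1/m$ has finite regional orbifold fundamental groups. Hence any point of $Z^\circ$ has a neighbourhood $U$ over which the monodromy is finite. Let $U'\to U$ be the corresponding finite normal cover. The bounded map $f=(f_1,\dots,f_n)$ extends to $U'$, takes values in the open ball, and is a local isomorphism outside a subset of codimension 2.

By normality, the commuting vector fields $\partial/\partial f_i$ extend to $U'$. At any point of $U'$ their flows give a local section of $f$. As $U'$ is locally irreducible of dimension $n$, it is smooth and $f$ is a local isomorphism everywhere. So $Z^\circ$ is a complex hyperbolic orbifold.

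Near each point of $Z\setminus Z^\circ$, the function $\log\f$ is the pull-back of a Busemann function. It is therefore Lipschitz, and it tends to infinity at the point. So the orbifold is complete, and $Z^\circ=\BB^n/\G$. Its volume is finite by Step 2. \qed

For the groups of Table \ref{Ta}, the Schwarz condition along the mirrors says that $\k=1-2/p$ for an integer $p\ge3$. The meridians then act as reflections of order $p$.

\begin{thm}\label{Tmain}
Let $W$ be a group from Table \ref{Ta}, with the weight $\k=1-2/p$, $p\ge3$. The Schwarz condition holds exactly in the following cases:
$$\begin{array}{|c|c|c|c|c|c|}
\hline
W&[K_{12}]&[K_{29}]&[K_{31}]&[K_{33}]&[K_{34}]\\ \hline
p&3,\ 4&4&3&3&3\\ \hline
n&2&4&4&5&6\\ \hline
\end{array}$$
In each of them the structure is hyperbolic, its monodromy $\G\subset PU(n,1)$ is a lattice generated by complex reflections of order $p$, and $\BB^n/\G$ is birational to $V/W$.
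\end{thm}

\pf The origin is essential, and the condition there is that $(N\k/n-1)/|Z(G)|$ be the inverse of an integer. This number increases with $p$. For $p=3$ its values, in the order of Table \ref{Ta}, are $\frac12,\frac23,\frac7{12},1,1,1$. For $p=4$ it equals 1 for $[K_{12}]$ and $[K_{29}]$, and exceeds 1 for the other groups. So only the six listed cases are possible.

In these cases $\ell=\frac43,2,2,2,1,2$. So the structure is hyperbolic by Proposition \ref{Prange}.

It remains to check the other essential points $L$. The group $G_L$ is an irreducible reflection subgroup of $G$ of rank $n$. If it has $N_L$ reflections, then $\k_L=N_L\k/n$. Since $|Z(G_L)|$ divides $e_L$, it is enough that $(\k_L-1)/|Z(G_L)|$ be the inverse of an integer.

The group $G_L$ is generated by involutions and has its traces in $\O$. For $n=5,6$, a product of two of its reflections has order at most 3. The Shephard--Todd list leaves the following candidates. The entries are the numbers $(\k_L-1)/|Z(G_L)|$, and a dash means that $\k_L\le1$.
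$$\begin{array}{|c|cccc|cccccccc|}
\hline
&A_2&B_2&I_2(6)&G_{12}&A_4&D_4&B_4&F_4&G(4,4,4)&G(4,2,4)&G_{29}&G_{31}\\ \hline
N_L&3&4&6&12&10&12&16&24&24&28&40&60\\
|Z|&1&2&2&2&1&2&2&2&4&4&4&4\\ \hline
p=3&-&-&-&\frac12&-&-&\frac16&\frac12&\frac14&\frac13&\frac7{12}&1\\[2pt]
p=4&-&-&\frac14&1&\frac14&\frac14&\frac12&1&\frac12&\frac58&1&\frac{13}8\\[2pt] \hline
\end{array}$$
$$\begin{array}{|c|cccc|ccccc|}
\hline
&A_5&D_5&G(3,3,5)&G_{33}&A_6&D_6&E_6&G(3,3,6)&G_{34}\\ \hline
N_L&15&20&30&45&21&30&36&45&126\\
|Z|&1&1&1&2&1&2&1&3&6\\ \hline
p=3&-&\frac13&1&1&\frac16&\frac13&1&\frac12&1\\[2pt] \hline
\end{array}$$

Three entries are not inverses of integers. The two with $p=4$ concern $[K_{29}]$. They do not occur, because the orders 3072 of $G(4,2,4)$ and 46080 of $G_{31}$ do not divide $|G_{29}|=7680$.

The third would be a point $z$ of $[K_{31}]$ with $G_L\simeq G_{29}$. The roots of $G_{29}$ contain subsystems $A_4$ and $D_4$, of the coprime determinants 5 and 4. So they span $\L$. Then $\la z,\L\ra\subset\O$, and $z$ lies on mirrors in all 60 directions, a contradiction.

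The Schwarz condition therefore holds, and Theorem \ref{Tlat} applies. \qed

\noindent{\bf Remark.} We have not determined the commensurability classes of the six lattices, and we expect them to be arithmetic. The existence of non-arithmetic lattices in $PU(n,1)$, $n\ge4$, is thus not settled here. The closest case is $[K_{29}]$ with $p=3$. Its structure is hyperbolic by Proposition \ref{Prange}. By the proof of Proposition \ref{Ploc}(b), the divisor over the origin carries the structure of type $G_{29}$ from \cite{CHL}, whose monodromy Deraux showed to be a non-arithmetic lattice in $PU(3,1)$ \cite{D2}. The Schwarz condition fails along this divisor alone, where the cone angle is $\frac7{12}\cdot2\pi$.

\end{document}
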